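# Exact dynamical length of a Kac glass model from its Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equilibrium Langevin dynamics of a spherical multi-spin Kac glass bounded by frozen spins. The derivation is rigorous and uses neither replicas nor a truncated gradient expansion. The size at which a cavity stops relaxing obeys $(T-T_{\rm d})\ell_{\rm d}^4\to A\,\Lambda(\Omega)$ in every dimension and for every convex shape $\Omega$. The constant $A$ is explicit, and $\Lambda(\Omega)$ is the model-independent solvability threshold of $\Delta u\ge u^2+\lambda$. Small frozen obstacles at spacing $L$ behave differently. They raise the transition temperature by an amount of order $L^{-4}$ for $d\le3$, $L^{-4}/\log L$ for $d=4$, and $L^{-d}$ for $d\ge5$.

---

A supercooled liquid relaxes more slowly when its surroundings are frozen in an equilibrium configuration. Varying the size of the mobile region attaches a length to this effect [1]. Mode coupling theory (MCT) predicts that the bulk is arrested at a temperature $T_{\rm d}$, and its inhomogeneous version gives a correlation length growing as $(T-T_{\rm d})^{-1/4}$ [2].

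Franz and Montanari [3] studied the cavity problem in a spin model with Kac interactions. They found a mosaic length with exponent $-1$, and a dynamical length $\ell_{\rm d}$ with exponent $-1/4$, below which relaxation requires activation. Although $\ell_{\rm d}$ is defined through the dynamics, they located it by the disappearance of a replica saddle point. The saddle point was computed after a gradient expansion, numerically and in a thin wall approximation. Later work treated exactly frozen and random boundaries by replicas [4,5], and found the same exponent in a chain of hard sphere systems [6]. To our knowledge, $\ell_{\rm d}$ has not been derived from the equations of motion, and neither its amplitude nor its dependence on geometry has been determined.

In this letter we solve these three problems. We derive the limiting dynamics in an arbitrary frozen environment, and obtain from it the exact asymptotics of $\ell_{\rm d}$ and the scaling form of the overlap profile. We also show that, for localized obstacles, the exponent $-1/4$ survives only below four dimensions.

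The length is defined as follows. Space is divided into cells, each holding $N$ spins $s_x\in\mathbb R^N$. The side of a cell is a fixed fraction of the interaction range and is our unit of length, so the Kac limit is $N\to\infty$. We draw a configuration $\sigma$ from the Boltzmann measure, freeze all cells outside a finite set $V$, and let those in $V$ evolve from $s(0)=\sigma$. With $Q_x(s,s')=s_x\cdot s'_x/N$, the local correlation is
$$C^N_x(t)=Q_x(s(t),\sigma).$$
Let $\tau_N$ be the first time at which the average of $C^N_x(t)$ at a marked cell falls to a threshold $\varepsilon$. We call $V$ *arrested* if $\tau_N\to\infty$ as $N\to\infty$. For a bounded open convex set $\Omega\subset\mathbb R^d$ containing the origin, which is the marked cell, we put
$$\ell_{\rm d}(T)=\sup\{\ell:\ \ell\Omega\cap\mathbb Z^d\text{ is arrested}\}.$$

We use the model of Ref. [3], with the spherical constraint imposed cell by cell, $|s_x|^2=N$. The cells form a torus of side $M$. The Hamiltonian is a centered Gaussian function with
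$$\mathbb E\,H(s)H(s')=N\xi\big(Q(s,s')\big),\qquad \xi(Q)=\sum_x f\big((\psi*Q)_x\big).\tag{1}$$
Here $f(q)=\sum_{k\ge2}f_kq^k$ is a polynomial with $f_k\ge0$. The kernel $\psi$ is a symmetric, finitely supported probability on $\mathbb Z^d$. It is positive at the origin and its nearest neighbors, and $\sum_z\psi(z)z_iz_j=2c\,\delta_{ij}$. Since the sign of $H$ is immaterial, we write the Boltzmann weight as $e^{\beta H}$, with $\beta=1/T$. The Langevin generator is
$$\mathcal L=\sum_{x\in V}(\Delta_x+\beta\nabla_xH\cdot\nabla_x),$$
where the derivatives are taken on the spheres.

We assume a generic discontinuous transition: $f'(q)(1-q)/q$ attains its maximum $T_{\rm d}^2$ over $[0,1]$ at a single point $q_{\rm d}\in(0,1)$, with nonzero second derivative. This covers the pure models $f=q^p$, $p\ge3$, and the example $f=q^2/10+q^4$ of Ref. [3]. We fix any $\varepsilon\in(0,q_{\rm d})$ and write $\theta=T-T_{\rm d}$. The function $W_T(q)=q/(1-q)-\beta^2f'(q)$ has the expansion $a\theta+b(q-q_{\rm d})^2+\cdots$, with $b>0$. The constants we need are
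$$a=\frac{2q_{\rm d}}{(1-q_{\rm d})T_{\rm d}},\quad b=\frac1{(1-q_{\rm d})^3}-\frac{f'''(q_{\rm d})}{2T_{\rm d}^2},\quad D=\frac{2c}{(1-q_{\rm d})^2},\quad A=\frac{D^2}{ab}.\tag{2}$$
For the pure model, $A=4c^2T_{\rm d}(p-1)/(p-2)$. Finally, let $m_x(q)=\beta^2[\psi*f'(\psi*q)]_x$. We prove three results.

**(I) Dynamics.** *Let $T>T_{\rm d}$. As $N\to\infty$, $C^N_x(t)$ converges in probability to the unique solution of*
$$\dot C_x(t)+C_x(t)+\int_0^t m_x\big(C(t-t')\big)\,\dot C_x(t')\,dt'=0,\qquad x\in V,\tag{3}$$
*with $C_x(0)=1$ and $C_x\equiv1$ outside $V$. For a fixed $V\subset\mathbb Z^d$ the convergence is uniform over all large $M$, so the thermodynamic limit may be taken first. As $t\to\infty$, $C(t)$ decreases to the largest solution $q\in[0,1]$ of*
$$\frac{q_x}{1-q_x}=m_x(q)\quad(x\in V),\qquad q_x=1\quad(x\notin V).\tag{4}$$
*The set $V$ is arrested if $q\ge\varepsilon$ at the marked cell. Otherwise $\tau_N$ stays bounded.*

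**(II) Cavities.** *Let $\Lambda(\Omega)$ be the supremum of the $\lambda$ for which*
$$\Delta u\ge u^2+\lambda\tag{5}$$
*has a distributional solution $u\in L^2_{\rm loc}(\Omega)$, with no boundary condition. Then $0<\Lambda(\Omega)<\infty$, and for every $d\ge1$,*
$$\lim_{T\downarrow T_{\rm d}}(T-T_{\rm d})\,\ell_{\rm d}(T)^4=A\,\Lambda(\Omega).\tag{6}$$
*If $\theta=A\lambda\ell^{-4}$ with $0<\lambda<\Lambda(\Omega)$, the rescaled plateau in the cavity $\ell\Omega$,*
$$u_\ell(z)=\frac bD\,\ell^2\big(q_{\lfloor\ell z\rfloor}-q_{\rm d}\big),\tag{7}$$
*converges weakly in $L^2_{\rm loc}(\Omega)$, as $\ell\to\infty$, to the largest solution of (5).*

**(III) Obstacles.** *On the torus of side $M=L$, freeze only a fixed finite set of cells containing the origin. Mark a cell at distance at least $L/4$ from the origin. Let $T_*(L)$ be the supremum of the temperatures at which this system is arrested. For large $L$, the shift $T_*(L)-T_{\rm d}$ lies between two positive constant multiples of*
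$$\omega(L)=\begin{cases}L^{-4},& d\le3,\\ L^{-4}/\log L,& d=4,\\ L^{-d},& d\ge5.\end{cases}\tag{8}$$

For a single cell without boundary, Eq. (3) is the equation of Crisanti, Horner and Sommers [7], established rigorously in Refs. [8,9]. Equation (4) is the replica saddle point equation of Ref. [5]. Statement (I) shows that its largest solution governs the actual relaxation.

We begin with the proof of (I). Throughout, $K$ and $\kappa$ denote large and small positive constants that may change from line to line and do not depend on $N$ or $M$. We realize the Hamiltonian as
$$H(s)=\sum_{y,k}\sqrt{f_k}\,N^{(1-k)/2}\big\langle g_{y,k},(s^{(y)})^{\otimes k}\big\rangle,\qquad s^{(y)}=\big(\sqrt{\psi(x-y)}\,s_x\big)_x,$$
with independent standard Gaussian tensors $g_{y,k}$. Let $\mathbb P$ be the joint law of the couplings, of $\sigma$ and of the thermal noise.

We first work under the planted law [10], defined by $d\mathbb P^*=(Z/\mathbb EZ)\,d\mathbb P$, where $Z$ is the partition function. Under $\mathbb P^*$, $\sigma$ is still a Boltzmann sample given $H$, so the dynamics is stationary and reversible. Moreover $\sigma$ is uniformly distributed, and
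$$H(s)=\tilde H(s)+\beta N\xi\big(Q(s,\sigma)\big),\tag{9}$$
where $\tilde H$ has covariance (1) and is independent of $\sigma$.

Let $P_t=e^{t\mathcal L}$. For a smooth function $\chi$, let $\mathcal M^\chi$ be the martingale part of $\chi(s(t))$, so that $d\langle\mathcal M^\chi,\mathcal M^{\chi'}\rangle=2\nabla\chi\cdot\nabla\chi'\,dt$. By Duhamel's formula, the derivative of $P_t\mathcal O(\sigma)$ when $H$ is varied in the direction $\chi$ equals
$$\beta\int_0^tP_{t'}\big(\nabla\chi\cdot\nabla P_{t-t'}\mathcal O\big)(\sigma)\,dt'=\frac\beta2\,\mathbb E_{\rm noise}\big[\mathcal O(s(t))\,\mathcal M^\chi_t\big].\tag{10}$$

The first step is to show that $C^N_x(t)$ concentrates around $\bar C_x(t)=\mathbb E^*C^N_x(t)$. By a net argument, with probability at least $1-e^{-N}$ the finitely many tensors of $\tilde H$ that act on $V$ have injective norm at most $K\sqrt N$. On this convex set of couplings, the spherical Hessian of $H$ is bounded by a constant. The Bakry–Émery theory [11] then gives two facts: $|\nabla P_t\mathcal O|\le e^{Kt}\sup|\nabla\mathcal O|$, and the law of $s(t)$ obeys a logarithmic Sobolev inequality whose constant depends only on $K$ and $t$.

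The observable $\mathcal O=Q_x(\cdot,\sigma)$ has gradient at most $N^{-1/2}$. By the second fact, it has Gaussian tails on the scale $N^{-1/2}$ with respect to the noise. A change $\delta g$ of the couplings changes $\nabla H$ by at most $K|\delta g|$. By the first fact and (10), $P_t\mathcal O(\sigma)$ is therefore $O(N^{-1/2})$-Lipschitz in the couplings on the convex set, and Gaussian concentration applies. Its mean does not depend on $\sigma$, by rotation invariance in each cell. Hence, for fixed $t$ and $\delta>0$ and large $N$,
$$\mathbb P^*\big(|C^N_x(t)-\bar C_x(t)|>\delta\big)\le e^{-\kappa N}.\tag{11}$$

Next we find a closed equation for $\bar C$. By reversibility we may let the generator act at time zero, where the second term of (9) has no tangential gradient. This gives
$$\dot{\bar C}_x(t)=\frac1N\mathbb E^*\big[s_x(t)\cdot(\mathcal Ls_x)(\sigma)\big]=-\Big(1-\frac1N\Big)\bar C_x(t)+\frac\beta N\mathbb E^*\big[s_x(t)\cdot\nabla_x\tilde H(\sigma)\big].\tag{12}$$
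Let $\Pi$ be the projection orthogonal to $\sigma_x$, and let $w(s)=m_x(Q(s,\sigma))$. The covariance of $\nabla_x\tilde H(\sigma)$ with $\tilde H(s)$ is $\beta^{-2}w(s)\Pi s_x$. Gaussian integration by parts and (10) turn the last term of (12) into
$$\frac1{2N}\,\mathbb E^*\Big[s_x(t)\cdot\int_0^t\big(w\,\Pi\,d\mathcal M^{s_x}+\Pi s_x\,d\mathcal M^{w}\big)\Big].$$

The stochastic integral can be simplified using the Itô isometry. Its second part has mean square norm $O(1)$, because $|\nabla w|^2\le K/N$. Dropping $\Pi$ from the first part also causes a mean square error $O(1)$. By (11), replacing $w(s(t'))$ with $m_x(\bar C(t'))$ causes a mean square error $o(N)$. Since $|s_x|=\sqrt N$, all three errors contribute $o(1)$. By stationarity, what remains is
$$\frac1N\int_0^t m_x(\bar C(t'))\sum_{i=1}^N\mathbb E^*\big[\nabla s_{x,i}\cdot\nabla P_{t-t'}s_{x,i}\big]\,dt'=-\int_0^tm_x(\bar C(t'))\,\dot{\bar C}_x(t-t')\,dt'.$$
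Thus $\bar C$ solves (3) up to an error that vanishes as $N\to\infty$.

By the spectral theorem $\bar C_x$ is completely monotone, and $|\dot{\bar C}_x|\le|\dot{\bar C}_x(0)|\le1$. Helly's theorem gives subsequences along which $\bar C$ and its derivative converge, and the limit solves (3). Two solutions satisfy $|\dot C-\dot C'|(t)\le K\int_0^t|\dot C-\dot C'|$ on bounded intervals, so the solution is unique and the whole sequence converges.

The limit is completely monotone with $\dot C_x(0)=-1$. It therefore decreases strictly to some $q_x$, and letting $t\to\infty$ in (3) gives (4). Maximality of this limit is a familiar property of MCT equations [12], and here it has a short proof. Since $m_x(C(t-t'))\ge m_x(C(t))$,
$$\dot C_x\ge-C_x+m_x(C)(1-C_x).$$
Call a profile $\underline q$ with values in $[0,1]$ a *subsolution* if $\underline q_x\le m_x(\underline q)(1-\underline q_x)$ on $V$. The function $m_x$ is increasing and Lipschitz, so $e(t)=\max_x(\underline q_x-C_x(t))_+$ obeys $\dot e\le Ke$. As $e(0)=0$, we conclude that
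$$q\ge\underline q\quad\text{for every subsolution }\underline q.\tag{13}$$

In particular, $q$ decreases when $V$ or $T$ increases. As $V\uparrow\mathbb Z^d$, it tends to a solution of (4) without frozen cells. The supremum $q_*$ of that solution satisfies $W_T(q_*)\le0$, which forces $q_*=0$ for $T>T_{\rm d}$. Likewise $q=0$ on a torus without frozen cells.

We now return from $\mathbb P^*$ to the physical law $\mathbb P$. Put $X=\log(Z/\mathbb EZ)$ and $n=NM^d$, and let $\langle\cdot\rangle$ be the Boltzmann average over two independent copies. The identity relating mutual information and mean square error in a Gaussian channel [13] reads
$$\frac{d}{d\beta^2}\mathbb E^*X=\frac N2\,\mathbb E^*\langle\xi(Q)\rangle,$$
and its right side is nondecreasing in $\beta$. Since $\xi(Q)\le f(1)\sum_xQ_x^2$, we get $\mathbb E^*X\le Kn\,\mathbb E^*\langle Q_0^2\rangle$.

The stationary autocorrelation of a reversible process dominates the squared mean. Applied to the entries of $s_0\otimes s_0$, this gives
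$$\mathbb E^*\langle Q_0^2\rangle\le\mathbb E^*\big[C^N_0(t)^2\big]$$
for every $t$ and every $V\ni0$. By the preceding paragraphs, the limit of the right side is arbitrarily small when $V$ and $t$ are large. For the finitely many tori too small to hold this $V$, we take all cells free. Hence $\mathbb E^*X=o(n)$, uniformly in $M$.

The variable $X$ is a Lipschitz function of the Gaussian couplings with constant $K\sqrt n$, and $\mathbb E^*X$ is the relative entropy $S(\mathbb P^*\|\mathbb P)$. The Gaussian transportation inequality [11] gives $\mathbb E^*X-\mathbb EX\le K(n\,\mathbb E^*X)^{1/2}$. Consequently
$$S(\mathbb P\|\mathbb P^*)=-\mathbb EX=o(n).$$

The dynamics in $V$ depends only on the couplings and spins in a finite window. The torus holds at least $\kappa M^d$ well separated translates of this window, and under $\mathbb P^*$ their contents are independent. Relative entropy with respect to a product law is superadditive, and both laws are translation invariant. The relative entropy $S_V$ of one window is thus $o(N)$, uniformly in $M$. Any event $B$ concerning the dynamics in $V$ satisfies
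$$\mathbb P(B)\le\frac{S_V+\log2}{\log(1/\mathbb P^*(B))},$$
so the events in (11) have vanishing probability under $\mathbb P$. Finally, $\mathbb EC^N_x(t)$ is nonincreasing in $t$, and $C_x(t)>q_x$ at every finite time. This gives the dichotomy for $\tau_N$ and completes the proof of (I).

We turn to Eq. (4) near $T_{\rm d}$. By monotonicity we may assume $T\le2T_{\rm d}$, and constants will now be independent of $T$, $\ell$ and $L$. Let $J=\psi*\psi$ and $\Delta_Jv=J*v-v$. Because $f'$ is convex on $[0,1]$, we have $m_x(q)\le\beta^2(J*f'(q))_x$. Therefore
$$W_T(q_x)\le\beta^2\,\big(\Delta_Jf'(q)\big)_x,\qquad x\in V.\tag{14}$$

The function $W_{T_{\rm d}}$ vanishes at $0$ as well as at $q_{\rm d}$, so we must first exclude pockets of liquid inside an arrested region.

*There are $R,\delta>0$ with the following property. Let $E$ be a connected set of points, all at distance greater than $R$ from the frozen cells. If $q\ge\varepsilon$ at one cell of $E$, then $q\ge\delta$ at every cell of $E$.*

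We use the sliding method [14]. Choose a smooth radial function $\Theta$ that increases from $\Theta(0)=\varepsilon/2$ and equals $1$ outside the unit ball. We require it to take the value $q_{\rm d}$ on a single sphere, with $\Delta f'(\Theta)<0$ there. This is achieved by making $\Theta''$ sufficiently negative at that radius. For $U^y_x=\Theta((x-y)/R)$,
$$\Delta_Jf'(U^y)=2cR^{-2}\,\Delta f'(\Theta)+O(R^{-4}).$$
For large $R$, this is negative near the sphere. Away from the sphere it is small, while $W_{T_{\rm d}}(U^y)$ is bounded below by a positive constant. Thus, for $R$ fixed and large,
$$\beta^2J*f'(U^y)<\frac{U^y}{1-U^y}\qquad\text{wherever }U^y<1.\tag{15}$$

Suppose that $q_{x_0}<\delta$ at a cell $x_0\in E$. If $x'$ is a neighbor of a free cell $x$, Eq. (4) gives
$$\frac{q_x}{1-q_x}\ge\beta^2\psi(0)\,f'\big(\psi(x'-x)\,q_{x'}\big).$$
Iterating this bound and choosing $\delta$ small, we get $q\le\varepsilon/2$ within distance $R$ of $x_0$. Hence $q\le U^{x_0}$ everywhere.

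The set of $y\in E$ with $q\le U^y$ is therefore nonempty, and it is closed in $E$. It is also open. Indeed, $q<1$ on $V$, so (4) and (15) rule out equality at any free cell, while $U^y=1$ at the frozen cells for all $y\in E$. So $q\le U^y$ for every $y\in E$. This gives $q\le\varepsilon/2$ at every cell of $E$, and proves the claim.

In an arrested system whose marked cell lies in $E$, we now have $W_T(q)\ge\kappa[(q-q_{\rm d})^2+\theta]$ on $E$. We exploit this with test functions, in the manner of Baras and Pierre [15]. Multiplying (14) by $\zeta\ge0$ supported in $V$ and summing by parts gives
$$\sum_x\zeta_xW_T(q_x)\le\beta^2\sum_x(\Delta_J\zeta)_x\,\big[f'(q_x)-f'(q_{\rm d})\big].\tag{16}$$
Take $\zeta=\eta^4$, with $0\le\eta\le1$ supported in $E$. Choose $\nu_x$ such that $|\Delta_J\eta|_x\le\nu_x^2$ and $|\eta_{x+z}-\eta_x|\le\nu_x$ for all $z$ in the support of $J$. Expanding the fourth power gives $|\Delta_J\eta^4|\le12\eta^2\nu^2+3\nu^4$. Young's inequality and $|q-q_{\rm d}|\le1$ then yield
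$$\sum_x\eta_x^4\big[(q_x-q_{\rm d})^2+\theta\big]\le K\sum_x\nu_x^4.\tag{17}$$

We can now prove (II). A small multiple of $|z|^2$ shows that $\Lambda(\Omega)>0$. Testing (5) against a compactly supported $\zeta\ge0$ of class $C^2$ and completing the square gives
$$\Lambda(\Omega)\le\int\frac{(\Delta\zeta)^2}{4\zeta}\Big/\int\zeta,\tag{18}$$
which is finite when $\zeta$ is the fourth power of a smooth function.

Set $\theta=A\lambda\ell^{-4}$ with $\lambda>0$, and suppose that $\ell\Omega$ is arrested along a sequence $\ell\to\infty$. Let $E$ be the convex set of points of $\ell\Omega$ at distance greater than $R$ from its boundary. Use (17) with $\eta$ a smooth cutoff on the scale $\ell$, for which $\nu\le K/\ell$. It shows that the functions $u_\ell$ of (7) are bounded in $L^2_{\rm loc}(\Omega)$. Along a subsequence they converge weakly to some $u$, and $q\to q_{\rm d}$ in measure.

Insert $\zeta(x/\ell)$ in (16), with $\zeta\ge0$ smooth and compactly supported in $\Omega$, and multiply by $b\,\ell^{4-d}/D^2$. We have $\Delta_J[\zeta(\cdot/\ell)]=2c\ell^{-2}\Delta\zeta+O(\ell^{-4})$ and $D=2cf''(q_{\rm d})/T_{\rm d}^2$. By the $L^2$ bound, the right side tends to $\int u\,\Delta\zeta$.

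On the left side we write
$$W_T(q)=b(q)(q-q_{\rm d})^2+(T_{\rm d}^{-2}-T^{-2})f'(q),$$
where $b(q)\ge0$ is continuous and $b(q_{\rm d})=b$. The second term contributes $\lambda\int\zeta$ in the limit. For the first, $\min\{b(q)/b,1\}^{1/2}u_\ell$ converges weakly to $u$. By lower semicontinuity, its contribution is asymptotically at least $\int\zeta u^2$. Hence $u$ satisfies (5), and $\lambda\le\Lambda(\Omega)$.

Conversely, let $0<\lambda<\Lambda(\Omega)$. If $v$ solves (5) with parameter $\lambda'$ and $\varrho<1$, then $\varrho^2v(\varrho z)$ solves it with parameter $\varrho^4\lambda'$ on a neighborhood of $\bar\Omega$. Since the square is convex, mollification preserves (5), and a convex combination of solutions is a solution with the averaged parameter. Thus there are functions $v$, smooth near $\bar\Omega$, with $\Delta v>u_0$ on $\bar\Omega$, where $u_0=v^2+\lambda$. We call them *strict*. Every solution with parameter $\lambda$ is an $L^2_{\rm loc}$ limit of strict ones: first mix it with a solution for a larger parameter, then dilate and mollify.

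For a strict $v$, put $\underline q_x=q_{\rm d}+(D/b)\ell^{-2}v(x/\ell)$ on and near $V$. Taylor expansion gives, uniformly on $V$,
$$m_x(\underline q)-\frac{\underline q_x}{1-\underline q_x}=\frac{D^2}{b\,\ell^4}\big(\Delta v-v^2-\lambda\big)+O(\ell^{-6}),$$
which is positive for large $\ell$. By (13), $q\ge\underline q$, so the cavity is arrested. Since arrest is monotone in $\ell$, the two bounds prove (6). They also show that every weak limit of $u_\ell$ solves (5) and dominates all strict functions, hence all solutions. This identifies the limit and completes the proof of (II).

For the unit ball, $\Lambda$ reduces to an ordinary differential equation. Let $\rho(\alpha)$ be the blow-up radius of the solution of
$$u''+\frac{d-1}{r}u'=u^2+1,\qquad u(0)=\alpha,\quad u'(0)=0.$$
Then $\Lambda=\sup_\alpha\rho(\alpha)^4$. One inequality follows by rescaling this solution. For the other, take a strict function on a closed ball. A large constant is a supersolution above it, and monotone iteration from that constant converges to a radial solution on the same ball.

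In one dimension the equation has a first integral. With $Y^2=3\alpha^2+3$ and $\mu=\frac12-\frac{3\alpha}{4Y}$,
$$\rho(\alpha)=\sqrt{\frac32}\int_0^\infty\frac{dy}{\sqrt{y\,(y^2+3\alpha y+Y^2)}}=\sqrt{\frac6Y}\;\mathsf K(\mu),$$
where $\mathsf K$ is the complete elliptic integral of parameter $\mu$. Since $9/Y^2=16\mu(1-\mu)-1$,
$$\Lambda\big((-1,1)\big)=4\max_{0<\mu<1}\,\big[16\mu(1-\mu)-1\big]\,\mathsf K(\mu)^4\approx175.\tag{19}$$

Functions of one coordinate show that (19) is a lower bound for the unit disc. Taking $\zeta=(1-r^2)^6$ in (18), as a limit from smaller discs, gives the upper bound $537.6$. The two-dimensional example of Ref. [3] has $c=1$ and $A\approx5.51$. At $T=0.81365$ these bounds put the leading term $(A\Lambda/\theta)^{1/4}$ between 52 and 70. The numerical value reported there, with a softer boundary constraint, is 59.

It remains to prove (III). For the upper bound, let $E$ be the complement of a fixed large ball around the origin. We apply (17) with cutoffs for which $\sum\eta^4\ge\kappa L^d$.

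- For $d\le3$, let $\eta$ vary on the scale $L$ and vanish within $L/5$ of the origin. Then $\sum\nu^4\le KL^{d-4}$.
- For $d=4$, let $\eta$ be a smooth function of $\log|x|/\log L$, rising from 0 to 1 as this ratio goes from $1/3$ to $2/3$. Then $\nu_x^2\le K/(|x|^2\log L)$, so $\sum\nu^4\le K/\log L$.
- For $d\ge5$, let $\eta$ be the indicator of $E$. Then $\sum\nu^4\le K$.

In each case, arrest implies $\theta\le K\omega(L)$.

For the lower bound we construct a subsolution $q_{\rm d}+\phi$, with $0\le\phi\le(1-q_{\rm d})/2$. Convexity of $f'$ gives $m(q_{\rm d}+\phi)\ge\beta^2[f'(q_{\rm d})+f''(q_{\rm d})J*\phi]$. It therefore suffices that $\Delta_J\phi\ge K(\phi^2+\theta)$ away from the origin. A small multiple of $G$ has this property for $\theta\le\kappa'\omega$, with $\kappa'$ small, provided that $G\ge0$ is bounded uniformly in $L$ and
$$\Delta_JG\ge\kappa\,(G^2+\omega)\qquad\text{for }x\ne0.\tag{20}$$

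With $r=\max(|x|,2)$, define
$$G_0=\begin{cases}r^{-2},& d\le3,\\ r^{-2}/\log r,& d=4,\\ r^{2-d}+r^{3/2-d},& d\ge5.\end{cases}$$
At large $r$, the Laplacians of these functions are respectively
$$2(4-d)\,r^{-4},\qquad 2r^{-4}\big(\log^{-2}r+\log^{-3}r\big),\qquad \tfrac12\big(d-\tfrac32\big)\,r^{-d-1/2}.$$
Each dominates a constant multiple of $G_0^2$. The error in replacing $\Delta_J$ with $2c\Delta$ is $O(G_0r^{-4})$, which is of lower order. Hence $\Delta_JG_0\ge\kappa G_0^2$ for $\|x\|_1>n_0$, with $n_0$ a constant.

To handle the core, let $j>0$ be the smallest value of $J$ on the nearest neighbors of the origin. Set $G_1=(2/j)^{n_0-\|x\|_1}$ for $\|x\|_1\le n_0$, and $G_1=0$ elsewhere. Every $x\ne0$ has a neighbor closer to the origin, so $\Delta_JG_1\ge G_1$ for $x\neq0$. Now take
$$G=G_0+K_1G_1+\kappa_1\,\omega\,|x|^2,$$
with $K_1$ large enough that $\Delta_JG_0+K_1\ge1$ in the core. Since $\Delta_J|x|^2=4cd$ and $\omega L^4\le1$, the function $G$ satisfies (20) in the cube of side $L$ centered at the origin.

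In all three cases, $|G_0'|\ge\kappa\,\omega L$ for $L/4\le r\le\sqrt d\,L$. For small $\kappa_1$, $G$ is therefore radially decreasing in this range. Folding a point back into the cube does not move it farther from the origin, so periodization can only increase $\Delta_JG$. Thus (20) holds on the torus. By (13), $q\ge q_{\rm d}>\varepsilon$ everywhere, which proves (III).

The change at $d=4$ has a simple origin. Isolated singularities of $\Delta u=u^2$ are removable exactly when $d\ge4$ [16]. Below four dimensions, the nonlinearity screens an obstacle into an $r^{-2}$ halo, and one frozen cell is as effective, up to a constant, as a frozen ball of radius $L/8$. A periodic array of obstacles with density $\varrho=L^{-d}$ has the same plateau as the torus in (III), by maximality. In three dimensions it raises $T_{\rm d}$ by an amount of order $\varrho^{4/3}$. This is much smaller than the linear shift obtained when pinning is treated as spatially uniform, as in mean-field theory [17]. Above four dimensions the shift is linear in $\varrho$. The critical spacing then grows as $\theta^{-1/d}$, while the critical cavity size still grows as $\theta^{-1/4}$.

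All these statements take the Kac limit before $T\downarrow T_{\rm d}$. At finite interaction range, fluctuations are expected to round the transition [18]. We have proved that $\tau_N$ diverges for $\ell<\ell_{\rm d}$, but not that it is exponentially large in $N$. The mosaic length is not treated here.

To sum up, the dynamical length of the Kac glass follows from its equations of motion. Its amplitude is the product of an explicit material constant and a number that depends only on the shape of the cavity. The same analysis gives the scaling form of the frozen profile, and identifies four as the critical dimension for pinning by localized obstacles.

**References**

[1] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).

[2] G. Biroli, J.-P. Bouchaud, K. Miyazaki and D. R. Reichman, Phys. Rev. Lett. **97**, 195701 (2006).

[3] S. Franz and A. Montanari, J. Phys. A **40**, F251 (2007); arXiv:cond-mat/0606113.

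[4] S. Franz and G. Semerjian, arXiv:1009.5248.

[5] C. Cammarota, G. Gradenigo and G. Biroli, Phys. Rev. Lett. **111**, 107801 (2013).

[6] H. Ikeda and A. Ikeda, arXiv:1505.07597.

[7] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).

[8] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **136**, 619 (2006).

[9] A. Dembo and E. Subag, arXiv:2503.23342.

[10] D. Achlioptas and A. Coja-Oghlan, Proc. 49th IEEE FOCS, 793 (2008).

[11] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chaps. 3, 5 and 9.

[12] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[13] D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).

[14] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[15] P. Baras and M. Pierre, Ann. Inst. H. Poincaré, Anal. Non Linéaire **2**, 185 (1985).

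[16] H. Brezis and L. Véron, Arch. Ration. Mech. Anal. **75**, 1 (1980).

[17] C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA **109**, 8850 (2012).

[18] S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).
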